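# Exact "holography" for interfaces in two-dimensional quantum magnets: From perturbation theory to finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pinned interface in a 2D quantum Ising magnet can be mapped, order by order in the quantum perturbation, onto a $U(1)$-symmetric spin chain. We prove that an exact mapping exists at finite coupling. Consider any sufficiently weak finite-range perturbation that preserves the Ising symmetry and translations across the interface. Up to an excitation energy $(4-\theta)J$, the spectrum and eigenstates of the magnet are those of an almost-local spin-1/2 chain. Here $J$ is the Ising coupling, $\theta>0$ is arbitrarily small, and the constant 4 is optimal. The allowed coupling is independent of the length and slope of the interface, and neither an interface gap nor stoquasticity is assumed. The central step bounds the energy cost of overhangs, which cannot always be removed locally. As consequences, the 2D magnetization profile gives the charge counting statistics of the chain without post-selection, and the trivial and topological stiff phases predicted for a checkerboard field exist at finite coupling.

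## I. Introduction

Programmable spin arrays can now prepare and image individual domain walls and confining strings [1,2]. These experiments work at a fixed ratio of quantum fluctuations to Ising coupling, while the accessible interfaces grow longer. A theory of such interfaces should therefore be controlled uniformly in their length.

For classical interfaces much is known rigorously, from Dobrushin's rigidity theorem [3] to Laslier and Lubetzky's recent proof that tilted 3D Ising interfaces have a Gaussian free field limit at low temperature [4]. For quantum systems, rigidity has been proved near classically rigid interfaces [5] and in the Falicov–Kimball model [6]. A tilted wall in a 2D quantum magnet poses a different problem, because any transverse field mixes exponentially many degenerate shapes. Kogut et al. [7] and Balducci et al. [8] described these shapes by 1D fermions. Prakash, Rao, Parameswaran and Lerose [9] developed this into a general "holographic" theory of interface phases, dynamics and measurements.

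That theory rests on a truncated Schrieffer–Wolff series, whose convergence Ref. [9] explicitly sets aside. The standard theorems do not make it exact. For a perturbation of local strength $\lambda$ and an interface of length $L$, the band of minimal walls has width of order $\lambda L$. It overlaps other states once $L\gtrsim J/\lambda$, so perturbation theory for an isolated band fails. Local expansions leave extensive errors in the energy [10,11], and prethermal bounds hold for long but finite times [12]. We therefore ask:

* **Q1:** At fixed $\lambda/J$, is there a local 1D Hamiltonian that describes arbitrarily long interfaces with no error? Up to what energy?
* **Q2:** Do bare 2D measurements give its counting statistics, uniformly in $L$?
* **Q3:** Do the predicted interface phases exist beyond formal perturbation theory?

Our answers are:

* **A1:** Yes, up to the overhang threshold $4J$, which is sharp. The Hamiltonian can be chosen to match the Schrieffer–Wolff series to any prescribed order (Theorem 1).
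* **A2:** Yes, within $O(\lambda/J)$ in total variation and without post-selection (Corollary 6).
* **A3:** Yes for the trivial and topological stiff phases, at every nonzero dimerization (Corollary 7).

The obstacle specific to interfaces is geometric. A backward step on a long straight stretch of wall cannot be erased by flipping nearby spins, since erasing it shifts the whole wall on one side. Local variational arguments therefore do not bound its energy. Frozen regions cause a related difficulty in Ref. [4]. We overcome it by cutting and regluing the magnet, in an induction on $L$ that treats all slopes together. The supporting tools are quasi-adiabatic continuation [13], the relative bounds of Bravyi and Hastings [14], and a Newton iteration in the tradition of Refs. [15,16].

## II. "Holographic" description at finite coupling

### A. Classical configurations and defects

We use the $45^\circ$-tilted square lattice of Ref. [9], on an infinitely tall strip. The sites are $(j,y)$ with $0\le j\le L$, $y\in\mathbb Z$ and $j+y$ odd. Bonds join $(j-1,y)$ to $(j,y\pm1)$. The bonds between columns $j-1$ and $j$ form a vertical zigzag, which we call *slab* $j$.

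Spins are $+$ far below and $-$ far above. Columns $0$ and $L$ are frozen in a configuration $\eta$. A column is *clean*, with height $\varphi_j\equiv j \pmod 2$, if its spins equal $\operatorname{sgn}(\varphi_j-y)$. The height of any other column is defined by first sorting its spins. We set $M(\eta)=\varphi_L-\varphi_0$.

For a bond $x$, let $f_x$ project onto antiparallel spins. Let $q_x$ project onto a *defect*: a $-$ spin at the lower end and a $+$ spin at the upper end. Write $N_j$ for the number of defects in slab $j$, and $N=\sum_jN_j$.

Along a zigzag the frustrated bonds alternate in orientation, so slab $j$ has $1+2N_j$ of them. Each contributes $\pm1$ to $\varphi_j-\varphi_{j-1}$. Hence

$$H^{(0)}=2J\sum_xf_x=2JL+4JN,\qquad |\varphi_j-\varphi_{j-1}|\le1+2N_j. \tag{1}$$

Configurations with $N=0$ are the minimal walls, with slopes $\tau^z_j=\varphi_j-\varphi_{j-1}=\pm1$. They exist exactly when the ends are clean and $M\in\{-L,-L+2,\dots,L\}$. We call such $\eta$ and $M$ *admissible*. The projector $P$ onto $N=0$ then identifies them with the sector $\sum_j\tau_j^z=M$ of a spin chain.

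### B. Quantum perturbations and locality

Let $H_{\rm 2D}=H^{(0)}+V$ and $\delta=\lambda/J$. We assume that:

1. The terms of $V$ have range at most $r_0$, and those touching any site have total norm at most $\lambda$.
2. They are even under the global spin flip and commute with $\sigma^z$ on the frozen columns.
3. $V$ is *vertically invariant*, that is, invariant under $y\to y+2$.

Arbitrary dependence on $j$ is allowed. This covers every perturbation in Table I of Ref. [9]. We write $\mathfrak A$ for the algebra of quasi-local operators commuting with the frozen $\sigma^z$, and $|\pm\rangle$ for the two uniform states.

Let $B_x(r)$ be the box of sites within sup-distance $r$ of the midpoint of $x$. Let $\mathbb E_{x,r}$ be the normalized partial trace over its complement, and put

$$|A|_{x,p}=\|A\|+\sup_{r\ge1}r^p\|A-\mathbb E_{x,r}A\|.$$

We write $A=O_x(\zeta)$ if $|A|_{x,p}\le C_p\zeta$ for every $p$. **No constant in this paper depends on $L$ or $M$.**

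An interaction $G=\sum_xG_x$ has *strength* $O(\zeta)$ if $G_x=O_x(\zeta)$. Equivalently, it is a sum over rectangles $X$, each with at least two rows and columns, with $\|G_X\|\le C_p\zeta(\operatorname{diam}X)^{-p}$. A *dressing* of strength $O(\zeta)$ is the unit-time evolution of operators under such an interaction, which may depend on time. We use the same terms on the chain.

We need three known facts.

**(F1) Lieb–Robinson bounds** [14,17]. Evolve an $O_x(1)$ operator under an interaction of strength $O(1)$. Each norm $|\cdot|_{x,p}$ then grows at most polynomially in time. A dressing of strength $O(\zeta)$, $\zeta\le1$, changes such an operator by $O_x(\zeta)$.

**(F2) Quasi-adiabatic continuation** [13,14,17]. Let $H_s$ have strength $O(1)$ and $\partial_sH_s$ have strength $O(\zeta)$. Suppose a group of levels stays isolated by a fixed gap. Its projector is transported by the flow with generator $\int dt\,\chi_0(t)e^{itH_s}(\partial_sH_s)e^{-itH_s}$, where $\chi_0$ decays rapidly and depends only on the gap. This flow is a dressing of strength $O(\zeta)$. It inherits the symmetries of the path and has an infinite-volume limit given by the same formula.

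**(F3) Gap stability** [14,15]. A sum of independent single-qubit projectors keeps a unique ground state, and a gap of at least $1/2$, under sufficiently weak exponentially decaying perturbations.

### C. Exact 1D quantum Hamiltonian

Let $\mathcal H_M$ be the Hilbert space of pinned states that approach the dressed bulk ground states far above and below; it is constructed in Sec. III A. Let $E_M$ be the bottom of the spectrum of $H_{\rm 2D}$ there.

Let $D$ be the effective interaction after $n$ steps of the local Schrieffer–Wolff scheme [10–12], with the bulk energy subtracted. For $n=1$, $PDP=PVP$ up to a constant.

**Theorem 1.** *Fix $r_0$, $\theta\in(0,1)$ and $n\ge1$. There is $\delta_0>0$ such that the following holds for all $\delta\le\delta_0$ and $L\ge2$. There exist a dressing $\beta_*$ of strength $O(\delta)$, a $U(1)$-symmetric chain Hamiltonian $H_{\rm 1D}$, and an isometry $\iota$ from each sector $M$ of the chain into $\mathcal H_M$, with these properties.*

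*(a) $\iota^\dagger H_{\rm 2D}\,\iota=H_{\rm 1D}$, and $\iota^\dagger A\,\iota=P\beta_*(A)P$ for every observable $A\in\mathfrak A$.*

*(b) The range of $\iota$ contains the whole spectral subspace of $H_{\rm 2D}$ with*

$$E\le E_M+(4-\theta)J. \tag{2}$$

*In this window $H_{\rm 2D}$ and $H_{\rm 1D}$ have the same levels and multiplicities. The map $\iota$ intertwines their eigenvectors, and their dynamics for all times.*

*(c) $H_{\rm 1D}-PDP$ has strength $O(\lambda\delta^n)$. If $V$ is invariant under $y\to-y$, then $H_{\rm 1D}$ commutes with $\prod_j\tau^x_j$.*

*(d) The constant 4 is optimal. For $M=L$ the chain has a single state, whereas $H_{\rm 2D}$ has spectrum within $C\lambda$ of $E_M+4J$.*

## III. Removing the defects

### A. Dressing the bulk

The first step is standard, and we give its proof in Appendix A.

**Lemma 2.** *An even, vertically invariant dressing $\beta_0$ of strength $O(\delta)$ brings $H_{\rm 2D}$, up to a constant, to the form*

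$$H=4JN+V',\qquad V'=D+V_{\rm rem}.$$

*The terms of $D$ commute with $N$, and $V_{\rm rem}$ has strength $O(\lambda\delta^n)$. Every term $V'_X$ annihilates both uniform configurations of $X$.*

It follows that

$$\pm V'_X\le\|V'_X\|\sum_{x\subset X}f_x. \tag{3}$$

Expanding $\|V'\psi\|^2$ over pairs of terms gives similarly $\|V'\psi\|\le C\lambda\|(L+2N)\psi\|$; compare Refs. [14,18].

Let $\mathcal H_\eta$ be spanned by the configurations of Sec. II A with ends $\eta$. By the last bound, $H$ is self-adjoint on the domain of $N$, is bounded below, and generates the dynamics on $\mathcal H_\eta$. For admissible $\eta$ this defines $\mathcal H_M$ and $H_{\rm 2D}$, with a physical observable $A$ acting as $\beta_0(A)$.

We also need to know that projection preserves locality. Call an operator *null* if its expectation vanishes in both $|\pm\rangle$. Let $A=O_x(\zeta)$ be Hermitian and null, with $x$ touching the site $(j,y)$.

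Telescoping gives $A=\sum_rA_r$, with $A_r$ supported in $B_x(r)$ and $\|A_r\|\le C_p\zeta r^{-p}$. We make each $A_r$ null by subtracting a combination of $1$ and $\sigma^z_{j,y}$; these corrections sum to zero. If a minimal wall has $|\varphi_j-y|>Cr$, then the box and its neighbors are uniform, and any change inside the box creates a defect. So $PA_rP$ annihilates that wall, and

$$\pm PAP\le C_p\zeta\,(1+|\varphi_j-y|)^{-p}. \tag{4}$$

Now sum the vertical translates of $PA_rP$. The sum acts only on slopes in or next to the columns of the box, and it conserves their total. For a given neighboring height, only $O(r)$ translates contribute. We conclude:

**(P)** *A vertically invariant interaction of strength $O(\zeta)$ with null terms projects to a $U(1)$-symmetric chain interaction of strength $O(\zeta)$, the same for all $M$.*

### B. Dressing the interface

In this subsection the strip has any length $\ell\ge1$, and $H=\sum_ju_jN_j+V'$ with $3J\le u_j\le4J$. Here $V'$ is any vertically invariant interaction of strength $O(\lambda)$ whose terms annihilate uniform configurations.

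Let $E_\eta$ be the bottom of the spectrum on $\mathcal H_\eta$, and let $\mathcal L_\eta$ be the spectral subspace with $E\le E_\eta+(4-\theta)J$. Set $u=(4-\theta/2)J$. We call $\eta$ *regular* if

$$H-u\,q_x\ge E_\eta-\theta J/4\quad\text{on }\mathcal H_\eta,\text{ for every bond }x. \tag{5}$$

In words, lifting the defect penalty on a single bond gains little energy.

Given a closed left ideal $\mathcal I\subset\mathfrak A$, write $A\equiv B$ when $A-B\in\mathcal I$. For a finite set $\mathcal D$ of bonds, let $N_{\mathcal D}=\sum_{x\in\mathcal D}q_x$ and let $P_{\mathcal D}$ project onto its kernel. If $q_x\equiv e_x$ for all $x$, then

$$1-P_{\mathcal D}=\sum_{x\in\mathcal D}\frac{q_x}{N_{\mathcal D}}\,q_x\equiv\sum_{x\in\mathcal D}\frac{q_x}{N_{\mathcal D}}\,e_x, \tag{6}$$

with $0/0=0$. Appendix B iterates this identity to prove the following.

**Lemma 3.** *Suppose all elements of $\mathcal I$ annihilate $|\pm\rangle$, and $q_x\equiv e_x=O_x(\zeta)$ with $\zeta$ small enough. Then there is a dressing $\beta$ of strength $O(\zeta)$, leaving the states $|\pm\rangle$ invariant, with $\beta^{-1}(q_x)\in\mathcal I$ for all $x$. Its construction from the $e_x$ is covariant under vertical translations, and under $y\to-y$ combined with the spin flip.*

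**Proposition 4.** *For small $\delta$ there is a vertically invariant dressing $\beta$ of strength $O(\delta)$, independent of $\eta$, with these properties.*

*(i) For admissible $\eta$, $\beta(A)=U^\dagger AU$ with $U$ unitary on $\mathcal H_\eta$. The operator $H_{\rm 1D}=PU^\dagger HUP$ is a chain interaction of strength $O(\lambda)$, the same for all $M$.*

*(ii) Every regular $\eta$ is admissible, and $\mathcal L_\eta\subset U\operatorname{Ran}P$.*

*Proof.* Let $\mathcal I$ consist of the operators that annihilate $|\pm\rangle$ and $\mathcal L_\eta$ for every regular $\eta$. Put $H_x=H+u(1-q_x)$. For regular $\eta$, Eq. (5) places the spectrum of $H_x$ at least $\theta J/4$ above all energies in $\mathcal L_\eta$.

Choose a Schwartz function $\chi$ of unit integral whose Fourier transform is supported in $(-\theta J/4,\theta J/4)$. Then $\int dt\,\chi(t)e^{itH_x}q_xe^{-itH}$ annihilates $\mathcal L_\eta$. Since $H_xq_x-q_xH=[V',q_x]$, this integral equals $q_x-e_x$, where

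$$e_x=-i\int dt\,\chi(t)\int_0^tds\;e^{isH_x}[V',q_x]e^{-isH}. \tag{7}$$

The integrand is the Heisenberg evolution of $[V',q_x]=O_x(\lambda)$, multiplied on the left by $e^{isH_x}e^{-isH}$. That factor is a time-ordered exponential of the evolved operator $u(1-q_x)$. By (F1), $e_x$ is therefore an $\eta$-independent element of $\mathfrak A$, and $e_x=O_x(\delta)$. It annihilates $|\pm\rangle$, because these states are stationary and are annihilated by $[V',q_x]$. Thus $q_x\equiv e_x$, and Lemma 3 provides $\beta$.

(i) Let $\Phi\in\operatorname{Ran}P$. The operators $\beta(f_x)$ are null. By Eq. (4), the pure state $A\mapsto\langle\Phi|\beta(A)|\Phi\rangle$ has a finite expected number of frustrated bonds. Its spins outside a large box then take their asymptotic values with probability tending to one, so it is a vector state of $\mathcal H_\eta$. Irreducibility gives $U$, and $U\Phi$ lies in the form domain of $H$.

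Summing the terms of $H$ gives

$$H_{\rm 1D}=PV'P+P\,[\beta(H)-H]\,P. \tag{8}$$

Both interactions on the right have null terms and strength $O(\lambda)$, so (P) applies.

(ii) For $\psi\in\mathcal L_\eta$, the state $A\mapsto\langle\psi|\beta^{-1}(A)|\psi\rangle$ has ends $\eta$ and no defects. Hence $\eta$ is admissible and $U^\dagger\psi\in\operatorname{Ran}P$. ∎

We will use one property of any $U(1)$-symmetric chain of strength $O(\lambda)$. Its ground energies in adjacent sectors obey

$$|E(M+2)-E(M)|\le C\lambda. \tag{9}$$

To see this, take a ground state $\Phi$ with $N_\downarrow\ge1$ down spins. The trial vectors $\tau_j^+\Phi$ give

$$E(M+2)-E(M)\le N_\downarrow^{-1}\sum_j\langle\tau_j^-[H_{\rm 1D},\tau_j^+]\rangle.$$

For a term $h_K$ with $j\in K$, the operator $\tau_j^-[h_K,\tau_j^+]$ conserves the number of down spins in $K$ and vanishes when there are none. Its expectation is at most $2\|h_K\|$ times their mean number. The sum is therefore at most $C\lambda N_\downarrow$. The reverse bound uses $\tau_j^-$.

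### C. Energy cost of an overhang

It remains to prove regularity. This is the heart of the argument.

**Proposition 5.** *For small $\delta$, the Hamiltonian of Lemma 2 satisfies*

$$H-E_M\ge(4-\theta/2)J\,N_j-C\lambda$$

*on $\mathcal H_M$, for every $L$, every admissible $M$ and every slab $j$.*

*Proof.* **Step 1: shorter strips.** Let $v_K$ be the sum of the terms $V'_X$ whose columns span the interval $K$. Let $|K|$ be its number of slabs and $N_K$ the number of defects in them. By Eqs. (1) and (3),

$$\pm v_K\le\lambda_K(|K|+2N_K),\qquad\lambda_K\le C_p\lambda|K|^{-p}.$$

Put $\tilde v_K=v_K+2\lambda_KN_K$, so that

$$-\lambda_K|K|\le\tilde v_K\le\lambda_K(|K|+4N_K). \tag{10}$$

Then $H=\sum_ju_jN_j+\sum_K\tilde v_K$, with $(4-\theta/4)J\le u_j\le4J$ for small $\delta$.

For an interval $I$ of columns with $\ell\ge0$ slabs, define $H_I$ as follows. Keep the terms $u_jN_j$ of its slabs. Keep those $\tilde v_K$ for which $K\subset I$ contains no end column of $I$ other than $0$ or $L$.

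The ends of $I$ are then frozen, and $H_{[0,L]}=H$. Proposition 4 applies to every $H_I$ with $\ell\ge1$, with the same constants. Write $E_I(M)$ for the bottom of its spectrum with admissible ends, and set

$$\Lambda=\max_j\sum_{K\cap\{j-1,j\}\ne\emptyset}\lambda_K|K|=O(\lambda),\qquad\kappa=\theta J/8.$$

We take $\delta$ small enough that $6\Lambda\le\theta J/4$.

**Step 2: comparing slopes.** For admissible $M$ and any $M'\equiv\ell\pmod2$, define

$$d_\ell(M',M)=\min\{|M'-M|,\;2\ell-|M'+M|\}=|\bar M'-M|-|M'-\bar M'|, \tag{11}$$

where $\bar M'$ is the point of $[-\ell,\ell]$ nearest to $M'$.

Suppose $\ell=\sum_i\ell_i$ and $M'=\sum_iM_i'$, with $M_i'\equiv\ell_i\pmod2$. We claim there are admissible $M_i$ with sum $M$ such that

$$\sum_id_{\ell_i}(M_i',M_i)\le d_\ell(M',M). \tag{12}$$

Start from the values $\bar M_i'$ and move them in steps of 2, all in one direction and within their ranges, until they sum to $M$. Then

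$$\sum_i|\bar M_i'-M_i|=\Big|\sum_i\bar M_i'-M\Big|\le|M'-M|+\sum_i|M_i'-\bar M_i'|.$$

By the second form in Eq. (11), the left side of Eq. (12) is at most $|M'-M|$. By the first form and the triangle inequality, it is also at most $2\ell-|M'+M|$. This proves the claim.

**Step 3: the induction.** Consider arbitrary ends $\eta$, clean or not, with $M'=M(\eta)$. We prove by induction on $\ell$ that, for every admissible $M$ and every slab $j$ of $I$,

$$H_I\ge E_I(M)-\kappa\,d_\ell(M',M), \tag{13}$$

$$H_I\ge E_I(M)-\kappa\,d_\ell(M',M)+uN_j-6\Lambda. \tag{14}$$

For $\ell=0$ both sides of Eq. (13) vanish, and there are no slabs. Assume both bounds for shorter intervals. Cutting $I$ at slab $j$ leaves intervals $I_1$ and $I_2$.

*Gluing.* Suppose $M=M_1+s+M_2$, with $M_1,M_2$ admissible and $s=\pm1$. By Eq. (14), admissible ends of $I_1$ and $I_2$ are regular. Ground states therefore exist by Proposition 4, and they have $\langle N_k\rangle\le6\Lambda/u\le1$ in every slab.

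Translate one ground state vertically so that the slope across the cut is $s$. The product state has $N_j=0$. The upper bound in Eq. (10) gives

$$E_I(M)\le E_{I_1}(M_1)+E_{I_2}(M_2)+5\Lambda. \tag{15}$$

*Cutting.* The lower bound in Eq. (10) gives

$$H_I\ge H_{I_1}+H_{I_2}+u_jN_j-\Lambda.$$

The right side conserves the configurations of columns $j-1$ and $j$. Fix them, and write $M'=M_1'+s'+M_2'$. Choose $M_1,s,M_2$ by Eq. (12), with lengths $\ell_1,1,\ell_2$.

By Eqs. (1) and (11), $d_1(s',s)\ge-2N_j$. Now apply Eq. (13) to both halves, and then Eq. (15). The right side is at least

$$E_I(M)-5\Lambda-\kappa\,[d_\ell(M',M)+2N_j]+u_jN_j-\Lambda.$$

Since $u_j-2\kappa\ge u$, this proves Eq. (14) for $I$.

*Removing the loss $6\Lambda$.* Taking $M=M'$ in Eq. (14) and using $q_x\le N_j$ shows that all admissible ends of $I$ are regular. By Proposition 4, the $E_I(M)$ are then the sector ground energies of one chain, so they obey Eq. (9).

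Suppose Eq. (13) fails, so that $E_\eta<E_I(M)-\kappa d_\ell(M',M)$ for some $\eta$ and $M$. Then Eq. (14) shows that this $\eta$ is regular too. By Proposition 4 it is admissible. Hence

$$E_I(M')<E_I(M)-\kappa|M'-M|,$$

which contradicts Eq. (9) once $C\lambda\le2\kappa$.

This closes the induction. Equation (14) with $I=[0,L]$ and $M'=M$ is the proposition. ∎

### D. Proof of Theorem 1

By Proposition 5, every admissible $\eta$ is regular for the Hamiltonian of Lemma 2. To obtain the accuracy stated in (c), we improve $e_x$ before applying Lemma 3.

Let $\bar e_x$ be given by Eq. (7) with $V_{\rm rem}$ omitted throughout. It commutes with $N$. Duhamel's formula and (F1) give

$$q_x\equiv\bar e_x+O_x(\delta^{n+1}),\qquad\bar e_x=O_x(\delta^k), \tag{16}$$

with $k=1$.

Write $\bar e_x$ as a rapidly convergent sum of local pieces $\bar e_{x,r}$. Averaging over conjugation by $e^{i\alpha N}$ makes each piece commute with $N$. Let $\mathcal D$ contain $x$ and the bonds touching the support of one piece. Then $q_x\bar e_{x,r}=q_x\bar e_{x,r}(1-P_{\mathcal D})$.

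Multiply Eq. (16) on the left by $q_x$ and insert Eq. (6) in each piece. This gives Eq. (16) again with $k$ doubled, and the new $\bar e_x$ still commutes with $N$. After finitely many rounds, $q_x\equiv O_x(\delta^{n+1})$. Proposition 4 therefore holds with $\beta$ of strength $O(\delta^{n+1})$.

Set $\iota=UP$ and $\beta_*=\beta\circ\beta_0$. This gives (a) and the inclusion in (b). The subspace $\mathcal L_\eta$ is invariant under $H$, hence under its compression to $U\operatorname{Ran}P$. Every vector orthogonal to $\mathcal L_\eta$ has mean energy above the window. So the compression has no further levels in the window, which proves (b).

Equation (8) and (P) give the bound in (c). All steps are covariant under $y\to-y$ combined with the spin flip. This operation preserves defects and acts on the chain as $\prod_j\tau_j^x$.

For (d), take $M=L$, so the only minimal wall $\Phi$ is straight. Let $A=\sigma^x$ flip an unfrozen spin next to it, creating exactly one defect. The local operator $[N,A]-A$ annihilates $\Phi$, so it maps the ground state $U\Phi$ to a vector of norm $O(\delta)$. Hence the unit vector $AU\Phi$ satisfies $\|(H-E_M-4J)AU\Phi\|\le C\lambda$. ∎

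## IV. Interface observables and phase structure

### A. Counting statistics without post-selection

Reference [9] reconstructs the law of $\varphi_j=\sum_{l\le j}\tau_l^z$ from post-selected snapshots, and argues that local measurements should suffice. We can now prove this.

Set $\varphi_0=0$. Let $m_j=1-O(\delta)$ be the magnetization of column $j$ far below the interface. For $y\equiv j\pmod2$, define the normalized gradient of the measured profile and its squared width,

$$\rho_j(y)=\frac{\langle\sigma^z_{j,y-1}\rangle-\langle\sigma^z_{j,y+1}\rangle}{2m_j},\qquad w_j^2=\sum_yy^2\rho_j(y)-\Big(\sum_yy\rho_j(y)\Big)^2.$$

**Corollary 6.** *In any state $\iota\Phi$, and so in every state of the window (2),*

$$\sum_y\big|\rho_j(y)-{\rm Prob}_\Phi(\varphi_j=y)\big|\le C\delta,$$

$$\big|w_j^2-{\rm Var}_\Phi\,\varphi_j\big|\le C\delta\big(1+\sqrt{{\rm Var}_\Phi\,\varphi_j}\big).$$

*If the ground state in $\mathcal H_M$ is unique with gap $\gamma$, then its width obeys $w_j^2\le C(1+\lambda/\gamma)$.*

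*Proof.* The operator $\beta_*(\sigma^z_{j,y})-m_j\sigma^z_{j,y}$ is null and $O_x(\delta)$. By Eq. (4),

$$\langle\sigma^z_{j,y}\rangle=m_j\langle\operatorname{sgn}(\varphi_j-y)\rangle_\Phi+b_y,\qquad|b_y|\le C_p\delta\,\big\langle(1+|\varphi_j-y|)^{-p}\big\rangle_\Phi.$$

Thus $\rho_j(y)={\rm Prob}_\Phi(\varphi_j=y)+(b_{y-1}-b_{y+1})/2m_j$, which gives the first bound.

Summing by parts, the correction shifts the mean by $\sum_yb_y/m_j=O(\delta)$. It shifts the second moment about $\langle\varphi_j\rangle$ by $2\sum_y(y-\langle\varphi_j\rangle)b_y/m_j$. This gives the second bound.

Finally, $\gamma\,{\rm Var}\,\varphi_j\le\frac12\langle[\varphi_j,[H_{\rm 1D},\varphi_j]]\rangle\le C\lambda$, because only terms crossing $j$ contribute. ∎

The physical interface is therefore rough exactly when the charge variance of the chain diverges. In that case their ratio $w_j^2/{\rm Var}\,\varphi_j$ tends to one, so any logarithmic law has the same coefficient in both descriptions.

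### B. Trivial and topological stiff phases

Consider a checkerboard field on the unfrozen spins,

$$V=-g\sum_{j,y}\big(1+(-1)^j\varepsilon\big)\sigma^x_{j,y}+V_1,\qquad g>0.$$

Here $V_1$ is any perturbation obeying Sec. II B and invariant under $y\to-y$, with local strength $\lambda_1$. It may be non-stoquastic.

**Corollary 7.** *For $0<|\varepsilon|\le1$ there is $c>0$ such that the following holds when $g/J\le c$, $\lambda_1/g\le c$, $M=0$, and $L$ is even and large.*

* *For $\varepsilon<0$ the ground state of $H_{\rm 2D}$ is unique.*
* *For $\varepsilon>0$ there are two lowest states, split by at most $C_p\,gL^{-p}$ for every $p$. They have a basis with $\langle\varphi_j\rangle\to\pm1$ away from the ends.*

*In both cases the gap above these states is at least $g|\varepsilon|$, and $w_j^2\le C$.*

*Proof.* Constants may depend on $\varepsilon$. By Theorem 1 it suffices to study

$$H_{\rm 1D}=-g\sum_{j=1}^{L-1}\big(1+(-1)^j\varepsilon\big)(\tau_j^+\tau_{j+1}^-+{\rm H.c.})+v_1,$$

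where $v_1$ has strength $O(cg)$. Both parts commute with $O(2)$, generated by the $U(1)$ rotations and the spin flip. The first part is a free-fermion Su–Schrieffer–Heeger chain.

*Free chain.* For $\varepsilon<0$ the strong bonds pair up all sites, and the weak hopping has norm at most $g(1-|\varepsilon|)$. All single-particle levels therefore satisfy $|E|\ge2g|\varepsilon|$. For $\varepsilon>0$, deleting the end sites gives such a chain. By interlacing, at most two levels lie in the gap. These are the two end modes, whose energies are exponentially small in $L$.

Apply the flow (F2) along the path from $\varepsilon$ to $\operatorname{sgn}\varepsilon$. Its generator is quadratic and symmetric. It maps the two bands to the bonding and antibonding orbitals of the dimers, and the end modes to the end sites.

Let $\mathcal N$ count dimers not in the state $\Omega=(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)/\sqrt2$, and let $\Pi$ project onto $\mathcal N=0$. Up to a constant, the transformed Hamiltonian is $h+v$, with

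$$h\Pi=0,\qquad h\ge2g|\varepsilon|\,\mathcal N.$$

Here $v$ contains $v_1$ and the exponentially small end-mode term. It is symmetric and has strength $O(cg)$.

*Stability.* We use the continuity argument of Ref. [14]. Suppose the lowest $\operatorname{rank}\Pi$ levels of $h+s'v$ are isolated by $g|\varepsilon|$ for all $s'\le s$. Then (F2) gives a symmetric unitary $W$ such that $G=W^\dagger(h+sv)W-h$ has strength $O(cg)$ and commutes with $\Pi$.

Apply a term $G_X$ to the state with all its dimers in $\Omega$. Call the unexcited component $c_X$. Group the rest into components $\psi_{X,B}$, where $B$ is the smallest interval containing all excited dimers. These components are operators on any end spins in $X$.

Since $[G,\Pi]=0$, we have $\sum_X\psi_{X,B}=0$ for each $B$. Hence $G=\sum_X(c_X+G_X')$, where

$$G_X'=G_X-c_X-\sum_B\big(\psi_{X,B}\langle\Omega_B|+{\rm H.c.}\big)$$

annihilates the local dimer state. It follows that $\pm\sum_XG'_X\le Ccg\,\mathcal N$.

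An $O(2)$-invariant operator on one spin is a scalar. So $c_X$ is a scalar unless $X$ contains both ends, and then $\|c_X\|\le C_p\,cgL^{-p}$. The lowest levels thus have the stated splitting and a gap of at least $(2|\varepsilon|-Cc)g>g|\varepsilon|$. By continuity this extends to $s=1$. In the sector $M=0$, $\operatorname{Ran}\Pi$ has dimension one for $\varepsilon<0$ and two for $\varepsilon>0$.

*Profile.* The two flows conserve charge term by term. They therefore change $\varphi_j$ by a bounded operator that is almost local at $j$ and odd under the spin flip. On $\operatorname{Ran}\Pi$ we have $|\varphi_j|\le2$, so Corollary 6 gives $w_j^2\le C$. Far from the ends, the odd correction has vanishing expectation in the dimer state. For $\varepsilon>0$ this leaves $\langle\varphi_j\rangle\to\tau_1^z=\pm1$. ∎

## V. Outlook

We have shown that the "holographic" chain describes a quantum interface exactly below the overhang threshold, at a coupling independent of its length. Questions about low-lying levels, edge degeneracy and roughness of the 2D magnet become questions about an almost-local 1D Hamiltonian that is computable to any order.

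The result has limits. The threshold $\delta_0$ is not explicit, and the argument does not approach the bulk critical point. We have not proved the logarithmic roughness law of the gapless chain; Corollary 6 reduces the 2D law exactly to that 1D problem. States of finite energy density lie outside the window (2), so the infinite-temperature quenches of Ref. [9] still rely on prethermal bounds.

The proof also uses an infinitely tall strip and an on-site Ising symmetry. Extending it to Rydberg antiferromagnets, whose two domains are related by a translation, is a natural next step.

## Appendix A: Bulk normal form

We prove Lemma 2.

**Finite-order steps.** After $n$ local Schrieffer–Wolff steps [10–12], the Hamiltonian is $H^{(0)}+D+G^{(0)}$. The terms of $D$ have finite range and commute with $H^{(0)}$, hence with $N$. The remainder $G^{(0)}$ decays exponentially and has strength $O(\lambda\delta^n)$. All symmetries are preserved. Each term of $D$ has $|\pm\rangle$ as eigenvectors with a common eigenvalue, which we subtract.

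**Bulk ground state.** Freeze the end columns, and all sites with $|y|>y_0$, to $+$. Use one qubit per bond to record $f_x$. An even operator on a rectangle is local in these qubits. We extend it by zero to bond configurations on that rectangle which do not come from spins.

By (F3), $H^{(0)}+D+sG^{(0)}$ has a unique ground state and a gap of at least $J$ for $s\in[0,1]$. At $s=0$ this state is $|+\rangle$, and by continuity it stays in the physical subspace.

Apply (F2) and let $y_0\to\infty$. The limiting generator is even and vertically invariant, with strength $O(\delta^{n+1})$. After this dressing the Hamiltonian is $H^{(0)}+D+G$. Here $G$ has strength $O(\lambda\delta^n)$, and $|+\rangle$ is stationary.

**Regrouping.** Expand $G_X|+\rangle=\sum_Yc_{X,Y}|Y\rangle$, where $Y$ is the set of flipped spins. Stationarity, tested on $\prod_{\mathbf r\in Y}\sigma_{\mathbf r}^+$, gives $\sum_Xc_{X,Y}=0$ for $Y\ne\emptyset$.

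Let $B(Y)$ be the bounding rectangle of $Y$, enlarged by one in each direction. On a rectangle $B$, define

$$|\psi_{X,B}\rangle=\sum_{Y:\,B(Y)=B}c_{X,Y}|Y\rangle,$$

$$T_{X,B}=|\psi_{X,B}\rangle\langle+|_B+{\rm H.c.}+\text{(their spin flips)}.$$

Then $\sum_XT_{X,B}=0$. We may therefore replace $G_X$ by $G_X-c_{X,\emptyset}-\sum_BT_{X,B}$, which changes the Hamiltonian only by a constant. The new term annihilates $|+\rangle$, and by evenness also $|-\rangle$. Its norm is at most $C(\operatorname{diam}X)^4\|G_X\|$, and its support grows by one site in each direction. These terms define $V_{\rm rem}$. ∎

## Appendix B: Convergence of the interface dressing

We prove Lemma 3.

**One step.** Put $\xi=\sup_x\|e_x\|$ and $\mu_p=\sup_x|e_x|_{x,p}$. Take a radius $R\ge1$ for which $R^2\xi$ is small. Let $F_x$ project onto the two uniform configurations of $B_x(R)$, and set

$$a_x=(\mathbb E_{x,R}\,e_x)(1-F_x),\qquad t_x=e_x-a_x.$$

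Since $e_x|\pm\rangle=q_x|\pm\rangle=0$, we have $\|t_x\|\le3\mu_pR^{-p}$. Also $\|a_x\|\le\xi$.

Let $\mathcal D_x$ be the set of bonds touching $B_x(R)$. Define

$$Z_x=\frac{q_x}{N_{\mathcal D_x}}\,a_xP_{\mathcal D_x},\qquad S=\sum_x(Z_x-Z_x^\dagger).$$

Every term of $S$ annihilates $|\pm\rangle$.

Fix a bond $z$, and let $\mathcal D$ be the union of the sets $\mathcal D_x$ that contain $z$. Equation (6) gives $1-P_{\mathcal D}\equiv a+t$, where

$$a=\sum_{x\in\mathcal D}\frac{q_x}{N_{\mathcal D}}a_x,\qquad t=\sum_{x\in\mathcal D}\frac{q_x}{N_{\mathcal D}}t_x.$$

We claim that $Q=q_za+[S,q_z]$ satisfies $QP_{\mathcal D}=0$. There are two cases.

* If $z\notin\mathcal D_x$, then $q_z$ commutes with $a_x$ and $Z_x$, so $x$ contributes nothing.
* If $z\in\mathcal D_x$, the defects in $\mathcal D\setminus\mathcal D_x$ commute with $a_x$ and vanish on $P_{\mathcal D}$. The contribution to $q_zaP_{\mathcal D}$ is then $q_zZ_xP_{\mathcal D}$. It cancels against $[Z_x-Z_x^\dagger,q_z]P_{\mathcal D}=-q_zZ_xP_{\mathcal D}$.

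Since also $q_zP_{\mathcal D}=0$, we have $q_z\equiv q_z(a+t)$ and $Q\equiv Q(a+t)$. Therefore

$$e^{{\rm ad}_S}q_z\equiv Qa+(Q+q_z)t+\sum_{k\ge2}\frac{{\rm ad}_S^kq_z}{k!}. \tag{B1}$$

We estimate the right side in the rescaled norm

$$\|A\|_*=\|A\|+\sup_r\,(r/R)^p\|A-\mathbb E_{z,r}A\|.$$

The operators $Q$ and $a$ are supported in $B_z(CR)$ and have norm at most $CR^2\xi$. The tail satisfies $\|t\|_*\le C_pR^{2-p}\mu_p$. The $k$th term of the series is supported in $B_z(CkR)$. Its norm is at most $(CR^2\xi)^k$, because the $i$th commutator involves at most $CiR^2$ terms of $S$.

The map $e^{-{\rm ad}_S}$ is bounded by $C_p$ in this norm. This is the Lieb–Robinson bound after grouping sites into blocks of side $R$, on which $S$ has finite range and bounded strength.

Let $e_z'$ be the image of the right side of Eq. (B1) under $e^{-{\rm ad}_S}$. Then $q_z-e_z'$ lies in the ideal $e^{-{\rm ad}_S}\mathcal I$, whose elements again annihilate $|\pm\rangle$. The new norms satisfy

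$$\xi'+R^{-p}\mu_p'\le C_p\big(R^4\xi^2+R^{2-p}\mu_p\big). \tag{B2}$$

**Iteration.** Use radii $R_{k+1}=R_k^{3/2}$, with $R_0\ge4C_{32}^2$ a large constant. Choose $b=O(\zeta)$ such that

$$\xi_k\le bR_k^{-16},\qquad\mu_{32,k}\le bR_k^5 \tag{B3}$$

holds for $k=0$. For small $\zeta$ we have $b\le1$.

Given Eq. (B3), the right side of Eq. (B2) with $p=32$ is at most $2C_{32}bR_k^{-25}$. Thus $\xi_{k+1}\le bR_k^{-24}$ and $\mu_{32,k+1}\le bR_k^{15/2}$. So Eq. (B3) holds for all $k$.

The decay now improves itself. Suppose $\xi_k\le C\zeta R_k^{-s}$ with $s\ge16$, and take $p=2s$. Equation (B2) gives

$$\mu_{p,k+1}\le C(\zeta R_k^4+R_k^2\mu_{p,k}),$$

and hence $\mu_{p,k}\le C'\zeta R_k^5$. It then gives $\xi_{k+1}\le C''\zeta R_k^{7-2s}$. The exponent $s$ is thereby replaced by $14+\frac43(s-14)$. Repeating this argument, $\xi_k\le C_s\zeta R_k^{-s}$ for every $s$.

The generator $S_k$ has range $CR_k$ and terms of norm at most $2\xi_k$. The composition $e^{{\rm ad}_{S_0}}e^{{\rm ad}_{S_1}}\cdots$ therefore converges to a dressing of strength $O(\zeta)$, which we call $\beta^{-1}$. Since $\xi_k\to0$ and $\mathcal I$ is closed, $\beta^{-1}(q_z)\in\mathcal I$. Every step is covariant and leaves $|\pm\rangle$ invariant. ∎

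## References

[1] T. Manovitz et al., Nature **638**, 86 (2025).

[2] T. A. Cochran et al., Nature **642**, 315 (2025).

[3] R. L. Dobrushin, Theory Probab. Appl. **17**, 582 (1973).

[4] B. Laslier and E. Lubetzky, arXiv:2611.16943.

[5] C. Borgs, J. T. Chayes and J. Fröhlich, Commun. Math. Phys. **189**, 591 (1997).

[6] N. Datta, A. Messager and B. Nachtergaele, arXiv:math-ph/9804008.

[7] J. B. Kogut et al., Phys. Rev. D **23**, 2945 (1981).

[8] F. Balducci, A. Gambassi, A. Lerose, A. Scardicchio and C. Vanoni, Phys. Rev. Lett. **129**, 120601 (2022); Phys. Rev. B **107**, 024306 (2023).

[9] A. Prakash, J. S. Rao, S. A. Parameswaran and A. Lerose, arXiv:2608.12312.

[10] N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[11] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[12] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

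[13] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, arXiv:1102.0842.

[14] S. Bravyi and M. B. Hastings, arXiv:1001.4363.

[15] S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

[16] W. De Roeck and M. Schütz, arXiv:1512.07612.

[17] T. Matsuta, T. Koma and S. Nakamura, Ann. Henri Poincaré **18**, 519 (2017); S. Teufel and T. Wessel, arXiv:2507.03319.

[18] B. Nachtergaele, R. Sims and A. Young, arXiv:2102.07209.
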